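# A short proof of the Kleinberg–Wei characterization of local breadth in language generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg and Wei determined the best lower Banach density $b(K)$ that generation in the limit can guarantee on a target $K$ from a countable family of infinite subsets of $\mathbb Z$. They also showed that one generator attains $b(K)$ for all targets at once. We give a short, self-contained proof of the full theorem. Our generator is a pairing strategy: it pairs up points of a finite shell when that shell receives its first input, and answers each input with its partner. The same scheme proves their characterization of achievable density profiles in $\mathbb Z^d$ and removes its growth hypothesis on the threshold function. That characterization therefore holds for ordinary lower Banach density in every dimension.

## 1. Introduction

### 1.1 The theorem

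Let $\mathcal X$ be a nonempty countable family of infinite subsets of $\mathbb Z$, called *languages*. An *enumeration* of $K\in\mathcal X$ is a sequence of *inputs* $x_1,x_2,\dots$ with range exactly $K$. Repetitions are allowed. Put $S_t=\{x_1,\dots,x_t\}$.

A *generator* is a deterministic rule, not necessarily computable, that answers $x_1,\dots,x_t$ with an *output* $o_t$. A point is *used* once it has been an input or an output. Outputs must be unused, that is, $o_t\notin S_t\cup\{o_1,\dots,o_{t-1}\}$. The generator is *valid* if, on every enumeration of every $K\in\mathcal X$, all but finitely many outputs lie in $K$.

A *$K$-interval* is a nonempty finite set of consecutive points of $K$. The *lower Banach density* of the output set $O$ in $K$ is
$$
\delta(O,K)=\liminf_{|J|\to\infty}\frac{|O\cap J|}{|J|},
$$
where $J$ ranges over $K$-intervals.

A *history* is a chain of languages $H=(M_0\supsetneq\dots\supsetneq M_r)$ with $r\ge0$. Its *layers* are $D_i=M_i\setminus M_{i+1}$ for $i<r$, and $D_r=M_r$. Write $\operatorname{end}(H)=M_r$, and write $HM$ for $H$ with $M$ appended. Let $\mathcal H_K$ be the set of histories with $M_0=K$. For $H\in\mathcal H_K$ and $K$-intervals $J$, define
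$$
p(H,J)=\frac1{|J|}\sum_{i=0}^r\left\lfloor\frac{|D_i\cap J|}2\right\rfloor,
\qquad
c_n(H)=\lim_{\rho\to\infty}\ \inf_{\substack{|J|\ge n\\ J\cap[-\rho,\rho]=\emptyset}}p(H,J).
$$
These numbers lie in $[0,1/2]$, and the infimum is nondecreasing in both $\rho$ and $n$.

An *admissible tree* is a countable rooted tree with no infinite path, whose vertices are labelled by languages so that:

- each child's label is a proper subset of its parent's label;
- every finite subset of the label of a non-leaf is contained in the label of one of its children.

A set $\mathcal U\subseteq\mathcal H_K$ is *open* if every $H\in\mathcal U$ has a *witness*. This is a finite set $F\subseteq\operatorname{end}(H)$ such that $HM\in\mathcal U$ for every language $M$ with $F\subseteq M\subsetneq\operatorname{end}(H)$.

This is the history topology of [KW, Definition 5.3]. The generating sets there start from one history and repeatedly add all one-step extensions that contain a chosen finite set, so they are open in our sense. Our open sets are closed under unions and finite intersections. Following witnesses shows that each of them is a union of generating sets.

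Define
$$
b_n^{\rm comb}(K)=\inf_{\mathcal T}\ \sup_{H\text{ a root-to-leaf path of }\mathcal T}c_n(H),
\qquad
b_n^{\rm top}(K)=\sup_{\mathcal U}\ \inf_{H\in\mathcal U}c_n(H).
$$
Here $\mathcal T$ ranges over admissible trees with root label $K$, and $\mathcal U$ ranges over open subsets of $\mathcal H_K$ that contain the one-term history $(K)$. Both quantities are nondecreasing in $n$.

**Theorem 1** (Kleinberg and Wei [KW, Theorem 1.5]).

1. For all $K\in\mathcal X$ and $n\ge1$, we have $b_n^{\rm comb}(K)=b_n^{\rm top}(K)$. Call this value $b_n(K)$, and put $b(K)=\lim_n b_n(K)$.
2. For every valid generator and every $K\in\mathcal X$, some enumeration of $K$ gives $\delta(O,K)\le b(K)$.
3. There is a single valid generator with $\delta(O,K)\ge b(K)$ on every enumeration of every $K\in\mathcal X$.

### 1.2 Previous work

Kleinberg and Mullainathan [KM] introduced the model and proved that valid generators exist. For lower *asymptotic* density, Kleinberg and Wei [KW1, KW2] proved that the optimal guarantee is $1/2$. Cai, Li, Shen, Wang and Zhang [CLSWZ] gave a much simpler proof of that result.

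For lower Banach density, Kleinberg and Wei [KW3] showed that the optimum can be $0$, and that it is $1/2$ for families of finite Cantor–Bendixson rank. Theorem 1 settles the general case. To our knowledge, its only previous proof is the one in [KW].

Most of that proof concerns part 3. It builds an infinite "protected forest" of languages, with a partition of $\mathbb Z$ into boards at each vertex, and freezes boards whose score falls too low. Each vertex–board pair keeps a record that is updated by lowest common ancestors. The analysis needs a capture lemma, a comparison between records, and a potential argument for a game with a growing visible set. This gives $b(K)-\varepsilon$. A second pass with formal copies of each language gives $b(K)$.

### 1.3 What is new

**A simpler proof of Theorem 1.** The main contribution is the proof of part 3 in Section 4. It has three ingredients.

- *One finite test per index.* We list the languages with repetitions and choose finite sets $T_j\subseteq L_j$. The languages passing the test $T_j\subseteq S_t\subseteq L_j$ automatically form a chain of high score, and the target eventually passes. This replaces the forest and the capture lemma.
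- *Rapidly growing shells.* Almost all of a long $K$-interval lies in two consecutive shells, far from the origin. This makes freezing unnecessary.
- *A fixed matching in each shell.* The matching is chosen once and never revised. This replaces the records, their updates and comparison, and the potential argument.

The exact value $b(K)$ is obtained in one pass.

**A stronger theorem in higher dimensions.** Theorem 7.2 of [KW] characterizes the achievable profiles of $h$-filtered density in $\mathbb Z^d$, assuming that $h(V)/\log(2+V)$ is nondecreasing. Theorem 6 below proves the same characterization for every positive nondecreasing $h$. This includes $h\equiv1$, which is ordinary lower Banach density.

**Borrowed ideas.** The test $T_j\subseteq S_t\subseteq L_j$ is Angluin's tell-tale test [A]. Li, Han, Jiang and Gao [LHJG] use such tests to characterize when generation is possible. Descending chains of consistent languages go back to [KM], and local strategies on reserved finite blocks appear in [CLSWZ]. From [KW] we take the repetition of languages and the greedy merging of intervals. Shells and partner responses appear there in the higher-dimensional arguments.

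Section 2 is the standard open-game argument [GS], as in [KW, Lemma 5.6]. Section 3 uses the locking sequences of Blum and Blum [BB], as [KW, Section 7.4] does in higher dimensions. They replace the nested retries of [KW, Section 4]. No result from these papers is assumed below.

## 2. The two formulas agree

Let $\mathcal T$ be an admissible tree with root label $K$, and let $\mathcal U\ni(K)$ be open. Walk down from the root, always moving to a child whose label contains a witness for the current history. The history stays in $\mathcal U$, and the walk ends at a leaf. Hence $b_n^{\rm top}(K)\le b_n^{\rm comb}(K)$.

Conversely, let $q<b_n^{\rm comb}(K)$. Call $H\in\mathcal H_K$ *bad* if there is an admissible tree with root label $\operatorname{end}(H)$ such that continuing $H$ along any root-to-leaf path gives a history with $c_n\le q$. Let $\mathcal U$ consist of the histories that are not bad. Then $(K)\in\mathcal U$, and one-vertex trees show that $c_n>q$ on $\mathcal U$.

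Suppose some $H\in\mathcal U$ has no witness. Then for every finite $F\subseteq\operatorname{end}(H)$ there is a bad history $HM_F$ with $F\subseteq M_F$. Hang the countably many corresponding trees below a new root labelled $\operatorname{end}(H)$. The resulting tree is admissible and shows that $H$ is bad, a contradiction. So $\mathcal U$ is open and $b_n^{\rm top}(K)\ge q$. This proves part 1. ∎

## 3. The upper bound

Fix a valid generator. A finite input sequence $\tau$ in a language $L$ *locks* $L$ if, on every continuation by points of $L$, all outputs after $\tau$ lie in $L$.

**Lemma 2.** Every finite sequence in $L\in\mathcal X$ extends to one that locks $L$.

*Proof.* Otherwise, alternately append the next point of a fixed listing of $L$ and a finite continuation in $L$ that causes an output outside $L$. This enumerates $L$ and contradicts validity. ∎

**Lemma 3.** Let $q>b_n(K)$. Every finite sequence $\tau$ in $K$ has a finite extension in $K$ after which some $K$-interval $J$ with $|J|\ge n$ is entirely used and contains fewer than $q|J|$ outputs.

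*Proof.* We recursively build a set $\mathcal U\subseteq\mathcal H_K$ and, for each $H\in\mathcal U$, a sequence $\tau_H$ that locks $\operatorname{end}(H)$. Put $(K)$ in $\mathcal U$, and let $\tau_{(K)}$ extend $\tau$ and lock $K$. Whenever $H\in\mathcal U$ and a language $M\subsetneq\operatorname{end}(H)$ contains all entries of $\tau_H$, put $HM$ in $\mathcal U$, and let $\tau_{HM}$ extend $\tau_H$ and lock $M$.

The entries of $\tau_H$ form a witness for $H$, so $\mathcal U$ is open. Since $q>b_n^{\rm top}(K)$, some $H=(M_0\supsetneq\dots\supsetneq M_r)\in\mathcal U$ has $c_n(H)<q$. Input $\tau_H$. Then choose a $K$-interval $J$ with $|J|\ge n$ and $p(H,J)<q$, so far out that it has no used point. Until $J$ is used up, input an unused point of $D_i\cap J$ with $i$ as large as possible.

When such an input comes from $D_i$, all inputs so far lie in $M_i$, and an initial segment of them locks $M_i$. So the answer lies in $M_i$. If the answer lies in $J$, then it lies in $D_i$, because the deeper layers of $J$ are used up.

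Thus every output in $D_i\cap J$ answers an input in $D_i\cap J$. These inputs are distinct and are never outputs. So $D_i\cap J$ contains at most $\lfloor|D_i\cap J|/2\rfloor$ outputs. Summing over $i$ gives at most $p(H,J)|J|<q|J|$. ∎

For $n=1,2,\dots$, input the $n$th point of a fixed listing of $K$, and then apply Lemma 3 with $q=b_n(K)+1/n$ to obtain an interval $J_n$. The result is an enumeration of $K$. No later output can enter $J_n$, and $|J_n|\ge n$. Hence $\delta(O,K)\le b(K)$, which proves part 2. ∎

## 4. One optimal generator

List the languages as $L_1,L_2,\dots$, with each one appearing infinitely often. Put $q_i=b_i(L_i)-1/i$. By the topological formula, there is an open set $\mathcal U_i\ni(L_i)$ on which $c_i>q_i$. Fix a witness $F_i(H)$ for each $H\in\mathcal U_i$.

Let $\mathcal E_k$ be the set of pairs $(i,H)$ such that $i\le k$, $H\in\mathcal U_i$, and all languages of $H$ are among $L_1,\dots,L_k$. Histories are strictly decreasing, so $\mathcal E_k$ is finite.

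### 4.1 Tests

Choose a finite set $T_j\subseteq L_j$ that contains:

- **(T1)** a point of $L_j\setminus L_i$, for every $i<j$ for which this set is nonempty;
- **(T2)** the set $F_i(H)$, for every $(i,H)\in\mathcal E_j$ with $\operatorname{end}(H)=L_j$.

For a finite set $S$ of inputs, define the *active set*
$$
A_k(S)=\{\,j\le k:\ T_j\subseteq S\subseteq L_j\,\}.
$$

**Lemma 4.** Let $A=A_k(S)$.

- (a) If $i<j$ are in $A$, then $T_i\subseteq L_j\subseteq L_i$.
- (b) For each $i\in A$, the distinct languages $L_j$ with $j\in A$ and $j\ge i$ form a history $H_i$ with $(i,H_i)\in\mathcal E_k$.

*Proof.* (a) We have $T_i\subseteq S\subseteq L_j$. Also $T_j\subseteq S\subseteq L_i$, so (T1) forces $L_j\subseteq L_i$.

(b) Start from $(L_i)\in\mathcal U_i$ and go through the larger members of $A$ in order. Suppose that the history $H$ built up to index $j$ lies in $\mathcal U_i$, and let $j'$ be the next index. If $L_{j'}=L_j$, nothing changes. Otherwise (T2) and (a) give
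$$
F_i(H)\subseteq T_j\subseteq L_{j'}\subsetneq L_j,
$$
so $HL_{j'}\in\mathcal U_i$. ∎

### 4.2 Shells

Choose integers $0\le\rho_0<\rho_1<\cdots$ successively, so large that the integer intervals $W_k=[-\rho_k,\rho_k]$ satisfy the following conditions.

- **(W1)** If $(i,H)\in\mathcal E_{k+1}$, then $p(H,J)>q_i$ for every $L_i$-interval $J$ that misses $W_k$ and has $|J|\ge i$.
- **(W2)** If $1\le j\le k$, then every interval meeting both $W_{k-1}$ and $L_j\setminus W_k$ contains at least $k|W_{k-1}|$ points of $L_j$.

Condition (W1) holds for large $\rho_k$ because $\mathcal E_{k+1}$ is finite and $c_i(H)>q_i$. Condition (W2) holds once, for each $j\le k$ and on each side of $W_{k-1}$, the interval $W_k$ contains the nearest $k|W_{k-1}|$ points of $L_j$, or all of them if there are fewer.

For $k\ge1$, the $k$th *shell* is $C_k=W_k\setminus W_{k-1}$. It consists of two intervals, its *halves*.

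### 4.3 Matchings

A *matching* is a family of disjoint pairs of points. The two points of a pair are *partners*.

**Lemma 5.** Let $Z$ be a half of $C_k$, and let $A=A_k(S)$. There is a matching on $Z$ such that, for every $j\in A$:

- (a) no pair has exactly one point in $L_j$;
- (b) for every interval $I\subseteq Z$, at least $q_j|L_j\cap I|-j^2$ pairs lie inside $L_j\cap I$.

*Proof.* Give two points the same colour if they lie in exactly the same languages $L_j$, $j\in A$. By Lemma 4, the colour classes inside $L_j$ are the layers of $H_j$.

Start with no pairs, and with $Z$ partitioned into one-point *blocks*. For each $j\in A$ in increasing order, do the following.

1. Merge consecutive blocks from left to right, closing each new block as soon as it has at least $j$ points of $L_j$. The rightmost new block may have fewer.
2. Inside each new block, pair unpaired points of equal colour for as long as possible.

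Part (a) is immediate. For (b), consider the blocks just after index $j$ has been processed.

Each block has at most $j^2$ points of $L_j$. Indeed, the languages decrease, so by induction each old block had at most $\max\{1,(j-1)^2\}$ such points. A new block has at most $j-1$ more than the last old block merged into it.

Every pair made so far lies within a block, and each block has at most one unpaired point of each colour. So a block $B$ contains exactly $\lfloor|D\cap B|/2\rfloor$ pairs from each layer $D$ of $H_j$. If $B$ is not the rightmost block, then $J=L_j\cap B$ has at least $j$ points and misses $W_{k-1}$. By Lemma 4(b) and (W1), it contains $p(H_j,J)|J|>q_j|J|$ pairs.

Among the blocks that meet $I$, discard the first and the last. The others lie inside $I$, are not rightmost, and cover all but at most $2j^2$ points of $L_j\cap I$. Since $q_j\le1/2$ and pairs are never removed, (b) follows. ∎

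### 4.4 The generator

On input $x_t$, do the following.

1. If $x_t$ is the first input in a shell $C_k$, match both halves of $C_k$ by Lemma 5 with $A=A_k(S_t)$. These matchings never change.
2. If $x_t$ has an unused partner, output it.
3. Otherwise output an unused point of $\bigcap_{j\in A_t(S_t)}L_j$.

An intersection over no indices means the whole space. By Lemma 4(a), the intersection in step 3 is always infinite, so the generator is well defined.

*Proof of part 3.* Fix an enumeration of $K$ and any index $z$ with $L_z=K$. Choose $t_0\ge z$ with $T_z\subseteq S_{t_0}$, and then $k_0\ge z$ with $S_{t_0}\subseteq W_{k_0}$. Then $z\in A_k(S_t)$ whenever $k\ge z$ and $t\ge t_0$. In particular,
$$
\text{every shell $C_k$ with $k>k_0$ that meets $K$ uses an active set containing $z$.}\tag{1}
$$

*Validity.* From time $t_0$ on, step 3 outputs points of $K$. By (1) and Lemma 5(a), every output of step 2 lies in $K\cup W_{k_0}$. Since $W_{k_0}$ is finite and outputs do not repeat, only finitely many outputs lie outside $K$.

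*Density.* Every pair inside $K$ contains an output. Indeed, at the first input from the pair, the other point either has already been output or is output then.

Let $J$ be a large $K$-interval, and let $C_{k+1}$ be the outermost shell that it meets. Since $|J|\le|W_{k+1}|$, we have $k\to\infty$ as $|J|\to\infty$. So assume $k>k_0$. If $J$ meets $W_{k-1}$, then (W2) gives $|J|\ge k|W_{k-1}|$. In every case, therefore,
$$
|J\cap W_{k-1}|\le |J|/k.\tag{2}
$$
The rest of $J$ lies in the four halves of $C_k$ and $C_{k+1}$. By (1), Lemma 5(b) and (2),
$$
|O\cap J|\ \ge\ q_z|J\setminus W_{k-1}|-4z^2\ \ge\ \Big(q_z-\frac1k\Big)|J|-4z^2 .
$$
Hence $\delta(O,K)\ge q_z=b_z(K)-1/z$. The generator does not depend on $z$, and $K$ has arbitrarily large indices $z$. So $\delta(O,K)\ge b(K)$. ∎

This completes the proof of Theorem 1.

## 5. Every dimension and every threshold

### 5.1 Statement

Now let the languages be infinite subsets of $\mathbb Z^d$, and let $h:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing. A *box* is a product of $d$ nonempty finite integer intervals. Call a box $R$ *$s$-rich for $L$* if $|L\cap R|\ge s\,h(|R|)$. The *$h$-filtered density* is
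$$
\delta_h(O,K)=\lim_{s\to\infty}\ \inf_{R\ s\text{-rich for }K}\frac{|O\cap K\cap R|}{|K\cap R|},
$$
where an empty infimum is $1$. A profile $\alpha:\mathcal X\to[0,1]$ is *achievable* if one valid generator has $\delta_h(O,K)\ge\alpha(K)$ on every enumeration of every $K$. We recall the criterion of [KW, Definitions 7.4, 7.5 and 7.14].

**The stopping game.** The data are languages $M_0\supseteq\dots\supseteq M_r$, quotas $\theta_0,\dots,\theta_r$, and finite families of boxes $\mathcal R_0,\dots,\mathcal R_r$. The game is played on
$$
U=\bigcup_{i}\bigcup_{R\in\mathcal R_i}(M_i\cap R).
$$
It starts at level $r$. At level $i$, the *visible* points are those of $U\cap M_i$. Black has three kinds of move.

- Black may claim an unclaimed visible point. White may then claim at most one unclaimed visible point.
- If $i>0$, Black may lower the level by one, with no reply from White.
- If all visible points are claimed, Black may stop. At level $0$ this stop is forced.

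At a stop at level $i$, White wins if she owns at least $\theta_i|M_i\cap R|$ points of $M_i\cap R$ for every $R\in\mathcal R_i$.

**Protected trees.** A *copy* is a pair $(L,n)$ with $L\in\mathcal X$ and $n\ge1$. Its *quota* is $\max\{0,\alpha(L)-2^{-n}\}$. A *protected tree* is a countable rooted tree in which each vertex $v$ carries a copy $(L_v,n_v)$, a finite set $P_v\subseteq L_v$, a cutoff $s_v\ge1$ and a radius $a_v\ge0$. It must satisfy two conditions.

- **(P1)** Each child $w$ of $v$ has $L_w\subseteq L_v$ and $a_w>a_v$. Every copy $(M,n)$ with $P_v\subseteq M\subseteq L_v$ labels a child of $v$.
- **(P2)** Let $v_0,\dots,v_r$ be a path from the root. White has a winning strategy in the stopping game with the languages and quotas of this path, whenever every box of each $\mathcal R_i$ is $s_{v_i}$-rich for $L_{v_i}$ and misses $[-a_{v_r},a_{v_r}]^d$.

**Theorem 6.** Let $d\ge1$, and let $h$ be any positive nondecreasing function. A profile $\alpha$ is achievable if and only if every copy labels the root of a protected tree.

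Kleinberg and Wei prove this for $d\ge2$ when $h(V)/\log(2+V)$ is nondecreasing. They remark, without a statement or proof, that their shell partition extends to more general thresholds. Their argument uses a partition of $\mathbb Z^d$ into boxes $C$ with
$$
\sum_{C\cap R\ne\emptyset}h(|C\cap R|)=O(h(|R|))
$$
for all boxes $R$. No such partition exists for $h\equiv1$, since large boxes meet arbitrarily many parts. We use (W2) instead. It does not involve $h$, and the following form of Dickson's lemma [D] makes it available in every dimension.

**Lemma 7.** Let $W\subseteq\mathbb Z^d$ be finite, let $L\subseteq\mathbb Z^d$, and let $N\ge1$. There is a finite set $W'$ such that every box meeting both $W$ and $L\setminus W'$ contains at least $N$ points of $L$.

*Proof.* Let $[x,y]$ be the smallest box containing $x$ and $y$. Let $W'$ be the set of $y\in L$ such that $|L\cap[x,y]|<N$ for some $x\in W$. We need only show that $W'$ is finite.

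Otherwise one $x$ serves infinitely many distinct points $y_1,y_2,\dots$ of $W'$. Pass to a subsequence in which each coordinate of $y_m-x$ has constant sign and nondecreasing absolute value. Then $y_1,\dots,y_N\in L\cap[x,y_N]$, a contradiction. ∎

### 5.2 From protected trees to a generator

List all copies as $(L_1,n_1),(L_2,n_2),\dots$, and let $q_j$ now denote the quota of copy $j$. Fix a protected tree rooted at each copy.

For nonempty finite index sets $A$, define a vertex $v(A)$ recursively wherever possible. Let $v(\{j\})$ be the root of the tree for copy $j$. For $j>\max A$, let $v(A\cup\{j\})$ be a chosen child of $v(A)$ labelled by copy $j$, if there is one.

*Tests.* Choose a finite $T_j\subseteq L_j$ that satisfies (T1) and contains $P_{v(A)}$ for each of the finitely many defined vertices $v(A)$ with $\max A=j$. Let $\bar s_j$ be the largest cutoff of these vertices. Define active sets as before. Lemma 4(a) still holds, since it uses only (T1). With (P1), it shows by induction along $A$ that $v(A)$ is defined for every nonempty active set $A$.

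*Shells.* Choose strictly increasing cubes $W_k=[-\rho_k,\rho_k]^d$ such that:

- $\rho_k\ge a_{v(A)}$ whenever $v(A)$ is defined and $\max A\le k+1$;
- (W2) holds with boxes in place of intervals.

Lemma 7 allows this. Each shell $C_k=W_k\setminus W_{k-1}$ splits into $2d$ boxes, according to the first coordinate outside $[-\rho_{k-1},\rho_{k-1}]$ and its sign.

*The generator.* When $C_k$ receives its first input $x_t$, put $A=A_k(S_t)$. If $A\ne\emptyset$, start the stopping game along the path to $v(A)$. Assign to each $j\in A$ all boxes inside $C_k$ that are $\bar s_j$-rich for $L_j$. Fix a winning strategy for White, which exists by (P2).

Whenever an input, including this first one, is an unclaimed point of its shell's game, Black lowers the level only as far as needed to see it, and claims it. If White replies with an unused point, output that point. In every other case, use step 3 of Section 4.4.

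Every input in the playing set gets claimed, so White never claims a point that has already been an input. Hence each point she claims is output at that time or was output earlier.

*Validity.* Fix an enumeration of $K=L_z$, and choose $t_0,k_0$ as in Section 4.4, so that (1) holds. Consider a shell $C_k$ with $k>k_0$ that meets $K$. All inputs lie in $K$, so the level in this shell never drops below the level of copy $z$. Thus White's points there lie in $K$. Validity follows as in Section 4.4.

*Density.* In such a shell, all points of $U\cap K$ are eventually claimed. Black could then move to the level of copy $z$ and stop. Since White's strategy is winning, every box $R'\subseteq C_k$ satisfies
$$
|O\cap K\cap R'|\ge q_z|K\cap R'|-\bar s_z\,h(|R'|).\tag{3}
$$
For boxes that are not $\bar s_z$-rich for $K$, this holds because the right side is negative.

Now let $R$ be $s$-rich for $K$, put $J=K\cap R$, and let $C_{k+1}$ be the outermost shell that $J$ meets. Since $|W_{k+1}|\ge|J|\ge s\,h(1)$, we have $k\to\infty$ as $s\to\infty$, uniformly in $R$. For $k>k_0$, inequality (2) holds as before. The set $R\cap(C_k\cup C_{k+1})$ is a disjoint union of at most $4d$ boxes, each inside one shell. Summing (3) over them and using the monotonicity of $h$ gives
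$$
\frac{|O\cap J|}{|J|}\ge q_z-\frac1k-\frac{4d\,\bar s_z}{s}.
$$
So $\delta_h(O,K)\ge q_z$. Taking the supremum over the copies of $K$ gives $\delta_h(O,K)\ge\alpha(K)$.

### 5.3 From a generator to protected trees

This direction follows [KW, Sections 7.4 and 7.5], and we include it for completeness. Fix a valid generator that achieves $\alpha$.

Let $(L,n)$ be a copy with quota $q$. After a finite input sequence, call a box $R$ *deficient* if $L\cap R$ is entirely used and contains fewer than $q|L\cap R|$ outputs. A deficient box stays deficient forever. Say that $\tau$ *secures* the copy with cutoff $s$ if $\tau$ locks $L$ and, after every finite (possibly empty) continuation in $L$, no box that is $s$-rich for $L$ is deficient.

Every finite sequence in $L$ extends to one that secures $(L,n)$ with some cutoff. To see this, first lock $L$ by Lemma 2. If $q=0$, this suffices. Otherwise $q<\alpha(L)$. Suppose that no extension secures the copy with any cutoff. For $s=1,2,\dots$, append the $s$th point of a fixed listing of $L$, and then a continuation in $L$ after which some $s$-rich box is deficient. This enumerates $L$ with $\delta_h(O,L)\le q<\alpha(L)$, a contradiction.

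Given a root copy, build a tree recursively. At a vertex $v$, choose a sequence $\tau_v$ that secures its copy with some cutoff $s_v$ and extends its parent's sequence, if it has a parent. Let $P_v$ be the set of entries of $\tau_v$. Choose $a_v$ larger than the parent's radius, and so large that $[-a_v,a_v]^d$ contains every point used during $\tau_v$. Give $v$ one child for each copy $(M,n)$ with $P_v\subseteq M\subseteq L_v$. This tree is countable and satisfies (P1).

For (P2), take a path $v_0,\dots,v_r$ and families of boxes as in that condition. White first runs the generator on $\tau_{v_r}$, which uses no point of $U$. She then feeds it Black's claims, and claims each answer that lies in $U$.

At level $i$, the input sequence extends $\tau_{v_i}$ and lies in $L_{v_i}$. Each answer in $U$ is therefore visible and unclaimed, so her moves are legal. Within $U$, the claimed points are exactly the used points, and White's points are exactly the outputs. At a stop at level $i$, each set $L_{v_i}\cap R$ with $R\in\mathcal R_i$ is entirely used. The box $R$ is not deficient, because $\tau_{v_i}$ secures its copy. So White wins. This proves Theorem 6. ∎
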